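\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[left=3.1cm,top=2.5cm,right=3.1cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\git}{/\!\!/}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
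\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{\textbf{Relative \'etale slices by linear algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the relative \'etale slice theorem of de Cataldo, Fernandez Herrero and Ib\'a\~nez N\'u\~nez, in its full generality. Given a quotient presentation of the source, the relative slice is obtained by choosing two invariant complements. In general, the presentation comes from the absolute theorem of Alper--Hall--Rydh. For stacks with affine diagonal and a good moduli space we construct it directly, from the Fitting decomposition of one endomorphism. The equisingularity of good moduli spaces in smooth families thus follows without deformation theory, Tannaka duality or Artin approximation.
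\end{abstract}

\tableofcontents

\section{Introduction}

A smooth morphism of smooth varieties is linear in suitable \'etale coordinates. To see this, one chooses coordinates on the target, pulls them back, and completes them to coordinates on the source.

For algebraic stacks, the coordinates have to take stabilizers into account. Alper--Hall--Rydh \cite[Thm.~1.2]{AHR20} showed that, near a closed point $x$ with linearly reductive stabilizer $G_x$, a smooth stack with affine stabilizers looks like the quotient $N_x/G_x$ of its normal space. De Cataldo, Fernandez Herrero and Ib\'a\~nez N\'u\~nez \cite[Thm.~2.1]{dCFI} proved the corresponding statement for morphisms.

\begin{thm}[see Theorem \ref{thm: main} for the complete statement]\label{thm: intro}
Let $f\colon\cX\to\cY$ be a smooth morphism of smooth stacks with affine stabilizers, sending a closed point $x$ to a closed point $y$. If $G_x$ and $G_y$ are linearly reductive and $G_y$ is smooth, then $f$ agrees \'etale locally with its linearization $N_x/G_x\to N_y/G_y$.
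\end{thm}

We know of two earlier proofs. Both start from the absolute results of \cite{AHR20}, and both must then make the local models of $\cX$ and $\cY$ compatible. In \cite{dCFI}, compatibility is first achieved to first order, by obstruction theory with the cotangent complex of $BG_x\to BG_y$. It is then extended to an \'etale neighborhood by \cite[Prop.~7.18(2)]{AHR19} or, in the first version of that paper, by Tannaka duality and Artin approximation. Alper--Janda use the techniques of \cite{AHR20,AHR19} to prove a further structure theorem, which presents $f$ as a map of affine schemes equivariant along $G_x\to G_y$ \cite[Thm.~1.13]{AJ}. They then construct the maps to the normal spaces \cite[Cor.~5.1]{AJ}.

Our first observation is that compatibility is automatic if one enlarges the group. Every morphism $Q/\GL_n\to N/H$ is induced by an equivariant map $P\to N$, where $P$ is an $H$-torsor over $Q$ and the group acting on $P$ is $\GL_n\times H$. On $P$ we complete the coordinates of $N$ to equivariant coordinates, as for varieties, and we take Luna's slice in these coordinates. This is Lemma \ref{lemma: slice}, and Theorem \ref{thm: intro} follows by applying it twice. No infinitesimal thickening appears, and nothing has to be algebraized.

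Two facts are quoted, both of which also enter the proof in \cite{dCFI}. One is that a single stack is \'etale locally a quotient of an affine scheme (Fact \ref{fact: charts}). The other is the usual statement about shrinking a neighborhood, which includes Luna's fundamental lemma (Fact \ref{fact: shrink}). The first is a deep theorem, and we do not reprove it in general. Our second observation is that it has an elementary proof for stacks with affine diagonal and a good moduli space (Proposition \ref{prop: charts}). This is the only case needed for the following consequences, which therefore no longer depend on the slice theorem of \cite{AHR20}.

\begin{thm}[{\cite[Thms.~1.1--1.3]{dCFI}}; see Corollary \ref{cor: equising} and Theorems \ref{thm: l-adic}, \ref{thm: complex}]
Let $S$ be smooth, and let $M$ be the good moduli space of a smooth $S$-stack with affine relative diagonal. Then $M\to S$ is \'etale locally a product. If it is a proper morphism of schemes of finite type, then the cohomology and the intersection cohomology of its fibers form lisse sheaves on $S$. If it is a projective morphism of complex varieties, then it is a topological fiber bundle, and the Hodge numbers of both theories are locally constant on $S$.
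\end{thm}

Several ingredients are borrowed. Cutting out a slice by means of an equivariant map to the tangent space is Luna's construction \cite{Luna}; see \cite[\S3]{Alp10} for it in the language of stacks. The statement of Proposition \ref{prop: charts} follows from \cite[Thm.~4.12]{AHR20}, where it is deduced from the slice theorem. The last step of our proof of it is the familiar frame bundle argument \cite{Totaro,Gross}. We have not found the construction of the vector bundle in the literature. Section \ref{sec: cohomology} uses standard methods.

\subsection*{Notation}

The ground field $k$ is algebraically closed, of any characteristic. Stacks are algebraic, quasi-separated and locally of finite type over $k$, and diagrams commute up to $2$-isomorphism. Stabilizers and preimages are scheme-theoretic. We write $P/L$ for a quotient stack, $P\git L$ for an affine GIT quotient, and $L\times^GU$ for the $L$-space induced from a scheme $U$ with an action of a subgroup $G\subset L$.

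\section{Relative \'etale slices}

\subsection{Preliminaries on neighborhoods and charts}

Let $x\in\cX(k)$ be a closed point, and let $\cI$ be the ideal of the residual gerbe $i\colon BG_x\to\cX$. The \emph{normal space} at $x$ is the $G_x$-representation $N_x=(\cI/\cI^2)^\vee$, and the \emph{normal stack} is $\cN_x=N_x/G_x$. Both are functorial for pointed morphisms. A morphism of stacks with good moduli spaces is \emph{strongly \'etale} if it is the base change of the induced map of good moduli spaces and that map is \'etale.

By an \emph{\'etale neighborhood} of $x$ we mean an \'etale morphism $(\cZ,z)\to(\cX,x)$ such that $z$ is closed and $G_z\to G_x$ is an isomorphism. Then $BG_z$ is open and closed in the preimage of $BG_x$, so $\cN_z\cong\cN_x$ by flatness. A \emph{chart} at $x$ is an \'etale neighborhood of the form $Q/\GL_n$ with $Q$ affine.

\begin{fact}[{\cite[Thm.~1.1]{AHR20}}]\label{fact: charts}
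A stack with affine stabilizers has a chart at every closed point with linearly reductive stabilizer.
\end{fact}

The cited theorem gives an \'etale neighborhood $W/G_x$ with $W$ affine. To obtain a chart, embed $G_x$ in $\GL_n$ and take $Q=\GL_n\times^{G_x}W$, which is affine because $G_x$ is linearly reductive.

Now let $G$ be linearly reductive, and let $U$ be an affine $G$-scheme with a fixed point $u\in U(k)$. To \emph{shrink} $U$ is to invert an invariant function that is nonzero at $u$. Invariants separate disjoint closed invariant subschemes, so the resulting open substacks form a basis of neighborhoods of $u$ in $U/G$. Their inclusions are affine and strongly \'etale.

\begin{fact}\label{fact: shrink}
Let $a\colon(U/G,u)\to(\cX,x)$ be an \'etale neighborhood, where $\cX$ has affine diagonal.
\begin{enumerate}[(a)]
\item After shrinking $U$, the map $a$ is affine \textup{\cite[Prop.~3.2]{AHR20}}.
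\item If $\cX$ has a good moduli space, then after further shrinking $a$ is strongly \'etale. This is Luna's fundamental lemma; see \textup{\cite[Thm.~6.10]{Alp10}} or \textup{\cite[Thm.~3.14]{AHR19}}.
\end{enumerate}
\end{fact}

Neither part of Fact \ref{fact: shrink} relies on Fact \ref{fact: charts}.

\subsection{Slices for smooth morphisms}

\begin{thm}[{\cite[Thm.~2.1]{dCFI}}]\label{thm: main}
Let $\cX$ and $\cY$ be smooth stacks with affine stabilizers, and let $f\colon\cX\to\cY$ be a smooth morphism sending a closed point $x$ to a closed point $y$. Assume that $G_x$ is linearly reductive and that $G_y$ is smooth and linearly reductive. Then $f$ and the induced map $h\colon\cN_x\to\cN_y$ fit into a commutative diagram
\begin{equation}\label{diagram: main}
\begin{tikzcd}
(\cN_x,0)\ar[d,"h"'] & (\cU,u)\ar[l,"a_2"']\ar[r,"a_1"]\ar[d] & (\cX,x)\ar[d,"f"]\\
(\cN_y,0) & (\cV,v)\ar[l,"b_2"]\ar[r,"b_1"'] & (\cY,y)
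\end{tikzcd}
\end{equation}
in which $a_1,b_1$ are \'etale neighborhoods and $a_2,b_2$ are affine and strongly \'etale.

One can also require $a_1$ to be affine if $\cX$ has affine diagonal, and to be affine and strongly \'etale if $\cX$ has affine diagonal and a good moduli space. The same holds, simultaneously, for $b_1$ and $\cY$.
\end{thm}

The construction is contained in the following lemma.

\begin{lemma}\label{lemma: slice}
Let $\cZ=Q/\GL_n$ with $Q$ affine, and let $z$ be a closed point with linearly reductive stabilizer $G$. Let $N$ be a finite-dimensional representation of a smooth affine group $H$. Let $g\colon(\cZ,z)\to(N/H,0)$ be a smooth morphism, and let $h\colon\cN_z\to N/H$ be the induced map of normal stacks. Then there are an affine $G$-scheme $U$ with a fixed point $u$, and \'etale neighborhoods
\[
(\cN_z,0)\xleftarrow{\ c_2\ }(U/G,u)\xrightarrow{\ c_1\ }(\cZ,z),
\]
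which induce the same isomorphism $\cN_u\cong\cN_z$ and satisfy $g\circ c_1\cong h\circ c_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: enlarging the group.} Put
\[
L=\GL_n\times H,\qquad P=Q\times_{N/H}N,
\]
and let $\varphi\colon P\to N$ be the projection. As an $H$-torsor over $Q$, the space $P$ is an affine scheme. As a base change of $Q\to N/H$, the map $\varphi$ is smooth, and so $P$ is smooth. Moreover, $P$ is the fiber product over $\cZ$ of the $\GL_n$-torsor $Q$ and the $H$-torsor $\cZ\times_{N/H}N$. Hence $\cZ=P/L$, and $g$ is induced by $\varphi$ together with the projection $L\to H$.

Pick $u\in P(k)$ over $z$, so that $\varphi(u)=0$. We identify $G$ with the stabilizer of $u$ in $L$, and set $T=T_uP$. The preimage of $BG$ under the flat map $P\to\cZ$ is the closed orbit $O=L/G$, which is smooth because $L$ is. Therefore $N_z=T/T_uO$, and $h$ is induced by the differential $d\varphi\colon T\to N$ together with $G\subset L\to H$.

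\smallskip
\emph{Step 2: completing the coordinates.} Let $\fm\subset k[P]$ be the ideal of $u$. Since $d\varphi$ is surjective, the $G$-stable subspace $\varphi^*(N^\vee)\subset\fm$ meets $\fm^2$ only in $0$. By complete reducibility, it is contained in a $G$-stable complement of $\fm^2$ in $\fm$. This complement defines an equivariant section $\sigma\colon T^\vee=\fm/\fm^2\to\fm$ with $\sigma\circ(d\varphi)^\vee=\varphi^*$ on $N^\vee$. In other words, we have a $G$-equivariant morphism $\lambda\colon P\to T$ with
\begin{equation}\label{eq: lambda}
\lambda(u)=0,\qquad d_u\lambda=\mathrm{id}_T,\qquad \varphi=d\varphi\circ\lambda.
\end{equation}
As $P$ is smooth, $\lambda$ is \'etale at $u$.

\smallskip
\emph{Step 3: slicing.} Choose a $G$-stable complement of $T_uO$ in $T$, identify it with $N_z$, and put
\[
U=\lambda^{-1}(N_z).
\]
This is a $G$-stable closed subscheme of $P$ containing $u$. Let $c_1\colon U/G\to P/L$ be induced by the inclusions, and let $c_2\colon U/G\to N_z/G$ be induced by $\lambda$.

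By base change, $U\to N_z$ is \'etale at $u$. So $c_2$ is \'etale at $u$, and $U$ is smooth at $u$ with tangent space $N_z$. The space $L\times^GU$ is an fppf fiber bundle over $O$ with fiber $U$, and the fixed point $u$ gives it a section. It is therefore smooth at $[1,u]$ with tangent space $T_uO\oplus N_z=T$, and the action map $L\times^GU\to P$ is \'etale at that point. The quotient of this map by $L$ is $c_1$. After shrinking $U$, both $c_1$ and $c_2$ are thus \'etale. Both induce the identity on the stabilizer $G$ and on the normal space $T_uU=N_z$.

Finally, $g\circ c_1$ and $h\circ c_2$ are induced by the same homomorphism $G\to H$ and, by \eqref{eq: lambda}, by the same map $U\to N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take a chart at $y$ by Fact \ref{fact: charts}, and apply Lemma \ref{lemma: slice} to it with $H=1$ and $N=0$. We get $\cV=V/G_y$ and \'etale neighborhoods $b_1,b_2$ that induce the same isomorphism $\cN_v\cong\cN_y$. A normal stack $N_y/G_y$ has affine diagonal and a good moduli space. By Fact \ref{fact: shrink}, we may therefore shrink $V$ so that $b_1$ and $b_2$ have all the properties asserted.

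The stack $\cX\times_\cY\cV$ has affine stabilizers. Pointed by $(x,v)$, it is an \'etale neighborhood of $x$, since it contains $BG_x\times_{BG_y}BG_v\cong BG_x$ as a closed substack. Take a chart $(\cZ,z)$ at this point. The composite
\[
g\colon\cZ\longrightarrow\cX\times_\cY\cV\longrightarrow\cV\xrightarrow{\ b_2\ }N_y/G_y
\]
is smooth, and it induces $h$ on $\cN_z=\cN_x$. Apply Lemma \ref{lemma: slice} to $g$. Put $\cU=U/G_x$ and $a_2=c_2$, and define $a_1$ and $\cU\to\cV$ by composing $c_1$ with the maps from $\cZ$ to $\cX$ and to $\cV$. The right square of \eqref{diagram: main} commutes by construction, and the left square commutes by the lemma. Shrinking $U$ as in Fact \ref{fact: shrink} gives the remaining properties of $a_1$ and $a_2$.
\end{proof}

\begin{remark}
The group $G_x$ may be nonreduced, and $f$ need not be representable. The smoothness of $G_y$ serves only to make the orbit $O$ smooth, but it cannot be dropped. In characteristic $p$, the map $\mathbb G_m\to B\mu_p$ classifying the Kummer cover is smooth, whereas its linearization $\mathbb A^1\to\Spec k\to B\mu_p$ is nowhere smooth.
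\end{remark}

\subsection{Charts for stacks with good moduli spaces}

We now prove the case of Fact \ref{fact: charts} that arises in moduli theory. No smoothness is needed.

\begin{prop}\label{prop: charts}
A stack $\cX$ with affine diagonal and a good moduli space has a chart at every closed point $x$.
\end{prop}

\begin{proof}
After an \'etale base change, we may assume that the good moduli space is $\Spec R$. Then $\cX$ is noetherian and $\Gamma=\Gamma(\cX,-)$ is exact on quasicoherent sheaves. In particular $G_x$ is linearly reductive. The ring $R$ is noetherian, and $\Gamma$ sends coherent sheaves to finite $R$-modules \cite[Thm.~4.16(x)]{Alp13}. Every quasicoherent sheaf on $\cX$ is the union of its coherent subsheaves \cite[Prop.~15.4]{LMB}. Let $\fn\subset R$ be the maximal ideal below $x$. We are free to \emph{localize}, by which we mean to base change to an \'etale $R$-algebra $R'$ with $R'/\fn R'=k$.

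Let $p\colon A\to\cX$ be a smooth surjection from an affine scheme. Since the diagonal of $\cX$ is affine, so is $p$. Hence $\cA=p_*\cO_A$ is a flat $\cO_\cX$-algebra of finite type. Choose a coherent subsheaf $\cC\subset\cA$ that generates it as an algebra, and put $\cC_0=i_*i^*\cC$, where $i\colon BG_x\to\cX$ is the inclusion.

\begin{claim}
After localizing, $\cC_0$ is a quotient of a vector bundle $\cE$.
\end{claim}

\noindent\emph{Proof of the Claim.}
A $k$-point of $A$ over $x$ gives a surjection from $\cA$ onto the regular representation $i_*k[G_x]$. Every finite-dimensional representation of $G_x$ embeds in some $k[G_x]^{\oplus m}$, and hence is a direct summand of it. We obtain a surjection $q\colon\cA^{\oplus m}\to\cC_0$. Choose a coherent subsheaf $\cF\subset\cA^{\oplus m}$ with $q(\cF)=\cC_0$.

For a quasicoherent sheaf $\cB$, consider the natural map $\cF^\vee\otimes\cB\to\mathcal Hom(\cF,\cB)$. A local finite presentation of $\cF$ shows that it is an isomorphism when $\cB$ is flat. So the inclusion $\cF\subset\cA^{\oplus m}$ is an element of the first group in
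\[
\Gamma(\cF^\vee\otimes\cA^{\oplus m})\xrightarrow{\ 1\otimes q\ }\Gamma(\cF^\vee\otimes\cC_0)\xleftarrow{\ 1\otimes q\ }\Gamma(\cF^\vee\otimes\cF).
\]
The right arrow is surjective, because $\Gamma$ is exact. Send the inclusion to the middle group and lift it to the third. The lift defines an endomorphism $e$ of $\cF$ with two properties:
\begin{enumerate}[(1)]
\item $q\circ e=q$ on $\cF$;
\item on an affine atlas, $e$ is a finite sum of elementary tensors, so it factors there through a finite free module.
\end{enumerate}

We take the Fitting decomposition of $e$. Since $\End(\cF)$ is a finite $R$-module, $\chi(e)=0$ for some monic $\chi\in R[t]$. Modulo $\fn$, the polynomial $\chi$ is the product of a power $t^r$ and a polynomial with nonzero constant term. By Hensel's lemma, after localizing we have
\[
\chi=\alpha\beta,\qquad(\alpha,\beta)=R[t],\qquad\alpha\equiv t^r\bmod\fn,\qquad\beta(0)\in R^\times.
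\]
Then $\cE:=\ker\beta(e)=\im\alpha(e)$ is an $e$-stable direct summand of $\cF$ on which $e$ is invertible. By (2), the identity of $\cE$ locally factors through a finite free module, so $\cE$ is a vector bundle. By (1) and $\fn\cC_0=0$, we have $q\circ\alpha(e)=\alpha(1)q=q$ on $\cF$. Hence $q(\cE)=\cC_0$, which proves the Claim.

\smallskip
The functor $\operatorname{Hom}(\cE,-)=\Gamma(\cE^\vee\otimes-)$ is exact, so $\cE\to\cC_0$ lifts to a map $\cE\to\cC$. By Nakayama's lemma, the support of its cokernel misses $x$. By exactness of $\Gamma$, some element of $R\setminus\fn$ vanishes on that support. After localizing, we may therefore assume that $\cE\to\cC$ is surjective, and also that $\cE$ has constant rank $n$.

Now $\Sym\cE\to\cA$ is surjective. For each geometric point $\xi$ of $\cX$, the nonempty fiber $A_\xi$ thus embeds $G_\xi$-equivariantly in $\cE_\xi^\vee$. The action of $G_\xi$ on $A_\xi$ is free because $A$ is a scheme, so its action on $\cE_\xi$ is faithful. The frame bundle $Q$ of $\cE$ consequently has trivial stabilizers, and is an algebraic space. Since $Q\to\cX$ is affine, $\Gamma(Q,-)$ is exact, and $Q$ is affine by Serre's criterion \cite[Prop.~3.3]{Alp13}. As $\cX=Q/\GL_n$, we are done.
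\end{proof}

\begin{remark}\label{rem: independent}
In Theorem \ref{thm: main}, suppose that $\cX$ and $\cY$ have affine diagonals and good moduli spaces $X$ and $Y$. Then $b_1$ is affine and strongly \'etale, so $\cX\times_\cY\cV$ has affine diagonal and has good moduli space $X\times_Y(V\git G_y)$ \textup{\cite[Prop.~4.7]{Alp13}}. Proposition \ref{prop: charts} then supplies both charts used in the proof, and Fact \ref{fact: charts} is not needed.
\end{remark}

\begin{coroll}[Equisingularity, {\cite[Cor.~2.4]{dCFI}}]\label{cor: equising}
Let $S$ be a smooth algebraic space, let $f\colon\cX\to S$ be a smooth morphism with affine diagonal, and let $M$ be a good moduli space of $\cX$. For a closed point $x$ of $\cX$, put $s=f(x)$ and $F=\ker(N_x\to T_sS)\git G_x$. Then the induced map $\bar f\colon M\to S$ fits into a commutative diagram with \'etale horizontal arrows
\[
\begin{tikzcd}
(T_sS\times F,0)\ar[d,"\mathrm{pr}_1"'] & (W,w)\ar[l]\ar[r]\ar[d] & (M,x)\ar[d,"\bar f"]\\
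(T_sS,0) & (V,v)\ar[l]\ar[r] & (S,s).
\end{tikzcd}
\]
In particular, $W$ is \'etale over both $M$ and $S\times F$, compatibly with the maps to $S$.
\end{coroll}

\begin{proof}
After an \'etale base change we may assume that $S$ is affine, so that we are in the situation of Remark \ref{rem: independent}. The map $N_x\to T_sS$ is surjective, as it is induced by $d\varphi$. It splits equivariantly, whence $N_x\git G_x=T_sS\times F$. The four horizontal arrows of \eqref{diagram: main} can be taken strongly \'etale, and their good moduli spaces give the required diagram. Finally, $W$ and $V\times F$ are both \'etale over $T_sS\times F$, so $W\to V\times F\to S\times F$ is \'etale.
\end{proof}

\section{Cohomology in families}\label{sec: cohomology}

For completeness, we deduce Theorems 1.2 and 1.3 of \cite{dCFI}. Let $\bar f\colon M\to S$ be as in Corollary \ref{cor: equising}, with $M$ and $S$ schemes of finite type. The schemes $W$ cover $M$, and each maps smoothly to a normal variety $F$.

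We normalize the intersection complex $\IC$ so that it is the constant sheaf in degree $0$ on the smooth locus. It commutes with smooth pullback, so $\IC_M|_W$ is the pullback of $\IC_F$. For $s\in S(k)$ it follows that
\begin{equation}\label{eq: fiber}
\IC_M|_{M_s}=\IC_{M_s}.
\end{equation}
Indeed, the left side is the constant sheaf on the smooth locus of $M_s$. The support and cosupport conditions characterizing the intermediate extension are \'etale local, and they hold because $W_s\to F$ is \'etale.

\subsection{\'Etale cohomology}

Fix a prime $\ell$ invertible in $k$. We use $\Ql$-coefficients.

\begin{thm}\label{thm: l-adic}
If $\bar f$ is proper, then the sheaves $R^i\bar f_*\Ql$ and $R^i\bar f_*\IC_M$ are lisse, and
\[
R\bar f_*\IC_M\simeq\bigoplus_{i\ge0}(R^i\bar f_*\IC_M)[-i].
\]
\end{thm}

\begin{proof}
We use two standard properties of local acyclicity \cite[Th.~finitude, Cor.~2.16 and Appendice]{SGA}; see \cite[\S3]{HS} for adic coefficients. First, every constructible complex on $F$ is universally locally acyclic over $\Spec k$. Its pullbacks to $S\times F$ and to $W$ are thus universally locally acyclic over $S$, and therefore so are the complexes $\Ql$ and $\IC_M$ on $M$. Second, the proper direct image to $S$ of such a complex has lisse cohomology sheaves. This proves the first assertion.

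By the decomposition theorem \cite{BBDG}, $R\bar f_*\IC_M$ is the direct sum of its shifted perverse cohomology sheaves. Since $S$ is smooth and the ordinary cohomology sheaves are lisse, the two kinds of cohomology sheaves agree up to shift.
\end{proof}

\subsection{Topological local triviality and Hodge theory}

Let $k=\mathbb C$. We use the classical topology and rational coefficients. The proof of (a) below is Ehresmann's argument; compare \cite{AV} for locally trivial families of singular spaces. Parts (b) and (c) are deduced from Saito's theory as in \cite{dCFI}.

\begin{thm}\label{thm: complex}
Suppose that $\bar f$ is a projective morphism of varieties and that $S$ is connected.
\begin{enumerate}[(a)]
\item The map $\bar f$ is a topological fiber bundle.
\item Each $R^i\bar f_*\IC_M$ underlies a polarizable variation of pure Hodge structures, and the splitting in Theorem \ref{thm: l-adic} holds for mixed Hodge modules. The Hodge numbers of $I\!H^\bullet(M_s)$ do not depend on $s$.
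\item Each $R^i\bar f_*\mathbb Q$ underlies an admissible variation of mixed Hodge structures. The mixed Hodge numbers of $H^\bullet(M_s)$ do not depend on $s$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), replace $S$ by a ball centered at $0$ with coordinates $t_1,\dots,t_d$, over which $M\subset\mathbb P^n\times S$. Locally on $\mathbb P^n\times S$, the field $\partial/\partial t_j$ has a holomorphic lift that preserves the ideal of $M$. This is clear away from $M$. Near a point of $M$, the product structure lifts $\partial/\partial t_j$ to a derivation of $\cO_M$, which we extend by lifting its values on local coordinates of $\mathbb P^n$.

A partition of unity combines these lifts into a smooth $(1,0)$-field $\eta_j$ on $\mathbb P^n\times S$ lifting $\partial/\partial t_j$. If $\psi$ is a column of local equations of $M$, then $\eta_j\psi=B_j\psi$ for a matrix $B_j$ of smooth functions. For $s=(s_j)\in S$, consider the real vector field $\sum_j(s_j\eta_j+\overline{s_j\eta_j})$. As $\mathbb P^n$ is compact, its time-one flow maps $\mathbb P^n\times\{0\}$ diffeomorphically onto $\mathbb P^n\times\{s\}$. Along each trajectory $\psi$ satisfies a homogeneous linear differential equation, so the flow maps $M_0$ onto $M_s$. These maps and their inverses depend smoothly on $s$, and they trivialize $\bar f$.

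By (a) and the topological invariance of $\IC$ \cite{GM}, the sheaves in (b) and (c) are local systems. We now use three results of Saito \cite{Saito}. The complexes $R\bar f_*\mathbb Q$ and $R\bar f_*\IC_M$ underlie complexes of mixed Hodge modules, the second of which is pure. A pure complex is the direct sum of its shifted cohomology modules. A mixed Hodge module on $S$ whose perverse sheaf is a shifted local system is an admissible variation, and it is a polarizable variation if it is pure.

These results give the variations and the splitting. The argument for \eqref{eq: fiber} also applies to Hodge modules. So, by proper base change, the fibers of the variations at $s$ are the Hodge structures $I\!H^i(M_s)$ and $H^i(M_s)$. Their Hodge numbers are constant because $S$ is connected.
\end{proof}

\end{document}
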